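# Resonant Two-Photon Generation of an Electron–Positron Pair in a Magnetic Field of Any Strength: Interference and Net Pair Yield

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonant cross section for pair generation by a hard and a soft photon is found in closed form for any magnetic field, Landau levels, spins and polarizations. It includes the interference of the two diagrams and the widths of the final particles. We then show that this cross section does not measure the yield of additional pairs. When all terms of order $\alpha^2$ proportional to both photon densities are kept, a resonance cancels exactly unless the recoil reverses the relative motion of the particles along the field, in which case it is doubled. The cancellation requires no widths and also holds for the undamped resonances through the ground level. For low Landau levels the net cross section is obtained in closed form. At the cyclotron frequency it is smaller than the resonant cross section by a factor of order $\alpha^2$.

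## I. Introduction

Pair generation by two photons in a strong magnetic field serves as a model of pair production in heavy-ion collisions [1]. In neutron-star magnetospheres it competes with one-photon generation as a source of plasma [2].

Photons colliding along the field were treated in [3], and arbitrary directions below the one-photon threshold in [4]. Very strong fields were studied in [5, 6]. When one photon is above that threshold, the intermediate particle can become real. This resonance was found for the lowest levels in [7] and was proposed in [8] as an additional source of pulsar plasma.

Diachenko, Novak and Kholodov [1] obtained the spin- and polarization-dependent resonant cross section for excited levels. Their result holds near threshold, to leading order in $h=H/H_c$, where $H_c=m^2/e$. It assumes that only one diagram is resonant and contains a single Breit–Wigner width.

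The most general calculation to date is that of Kiuru et al. [9, 10]. They evaluate the tree-level cross section numerically for arbitrary field, with widths in the propagator. They point out that resonances associated with the ground Landau level remain undamped at zero temperature.

The present work has three results.

1. The cross section of [1] is extended to arbitrary field and levels, with interference and final-state widths, Eq. (17). The condition for interference and its phase are found exactly, Eqs. (12) and (14).
2. The complete change of the pair yield at order $\alpha^2$ is obtained, Eq. (26). It contains two contributions that are absent from the tree-level cross sections of [1, 7–10]. We prove that they cancel or double each resonance, Eq. (27).
3. The yield that remains in the regime of [1] is calculated, Eq. (32).

The idea that forward scattering can cancel a singular rate goes back to the Kinoshita–Lee–Nauenberg theorem [11]. It was recently applied to $t$-channel divergences in [12]. The reversal condition found below is a one-dimensional case of the Coleman–Norton picture of triangle singularities [13]; see also Schmid's theorem [14]. To our knowledge, these ideas have not been applied to the present process.

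Units with $\hbar=c=1$ and $e^2=\alpha$ are used.

## II. Amplitude and kinematics

Let the field point along $z$, and put $b=eH=m^2h$ and $\tilde m_l=\sqrt{m^2+2lb}$. Photon 1 is soft and photon 2 is hard, in the sense that

$$k_{1\perp}<2m<k_{2\perp}.\tag{1}$$

A boost along the field and a rotation direct $\mathbf k_2$ along $x$. The soft photon then has polar angle $\theta_1$ and azimuth $\phi$, and we write $u=\cos\theta_1$, $s=\sin\theta_1$. The angle between the photons is $\chi\ne0$.

The vertex functions in a magnetic field are known [15]. We derive a short form in order to fix their phases. The matrices $\tau_1=\alpha_z$, $\tau_3=\beta\Sigma_z$ and $(\rho_1,\rho_2,\rho_3)=\tau_3(\alpha_x,\alpha_y,\beta)$ generate two commuting Pauli algebras. The Dirac Hamiltonian is

$$\mathcal H=\tau_1p+\tau_3(\rho_1\Pi_x+\rho_2\Pi_y+\rho_3m),\tag{2}$$

where $p=p_z$ and $[\Pi_x,\Pi_y]=-ib$.

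Let $|l\rangle$ be the oscillator states of $\hat a=(\Pi_x-i\Pi_y)/\sqrt{2b}$. The bracket in (2) has eigenvalues $M=\mu\tilde m_l$, where $\mu=\pm1$, and $\mu=-1$ for $l=0$. The states of energy $\varepsilon=\pm\sqrt{M^2+p^2}$ are

$$\begin{pmatrix}\cos(\vartheta/2)\\ \sin(\vartheta/2)\end{pmatrix}_{\tau}\otimes\begin{pmatrix}\lambda^+|l-1\rangle\\ \lambda^-|l\rangle\end{pmatrix}_{\rho},\qquad \lambda^+=\mu\sqrt{\frac{1+m/M}{2}},\quad \lambda^-=\sqrt{\frac{1-m/M}{2}},\tag{3}$$

with $\cos\vartheta=M/\varepsilon$ and $\sin\vartheta=p/\varepsilon$. These are the Sokolov–Ternov spin states. A positron is a hole in a state with $\varepsilon=-E^+$ and $p=-p^+$; its spin label is $-\mu$.

The guiding center $\mathbf R=(x-\Pi_y/b,\;y+\Pi_x/b)$ commutes with $\mathcal H$, and $[R_x,R_y]=i/b$. For a photon with angles $\theta,\phi$,

$$e^{i\mathbf k_\perp\cdot\mathbf r}=e^{i\mathbf k\cdot\mathbf R}\exp\!\big[\sqrt q\,(e^{-i\phi}\hat a^\dagger-e^{i\phi}\hat a)\big],\qquad q=\frac{k_\perp^2}{2b}.$$

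The second factor has matrix elements $e^{-i(l-n)\phi}I_{ln}(q)$. For $l\ge n$,

$$I_{ln}=(-1)^{l-n}I_{nl}=\sqrt{n!/l!}\;q^{(l-n)/2}e^{-q/2}L_n^{l-n}(q),\tag{4}$$

and $I$ vanishes if an index is negative. Unitarity, inequality 22.14.13 of [16], and the explicit Laguerre polynomial give, respectively,

$$|I_{ln}|\le1,\qquad |I_{ln}|\le\sqrt{\frac{l!}{n!}}\frac{q^{(l-n)/2}}{(l-n)!},\qquad |I_{ln}|\le\frac{e^{-q/2}q^{(l+n)/2}}{\sqrt{l!\,n!}}\Big(1+\frac lq\Big)^n.\tag{5}$$

Write the polarization as $\mathbf e=e_\parallel\hat{\boldsymbol\theta}+e_\perp\hat{\boldsymbol\phi}$, and define $t_\pm=e_\parallel\cos\theta\pm ie_\perp$. We have $\boldsymbol\alpha\cdot\mathbf e=e_z\tau_1+\tau_3(e_x\rho_1+e_y\rho_2)$. The matrix element of $\boldsymbol\alpha\cdot\mathbf e\,e^{i\mathbf k\cdot\mathbf r}$ from a state $c$ on level $n$ to a state $a$ on level $l$ is therefore $e^{i\mathbf k\cdot\mathbf R}e^{-i(l-n)\phi}Y_{ac}$, where

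$$\begin{aligned}Y_{ac}={}&e_z\sin\vartheta_{ac}\left(\lambda_a^+\lambda_c^+I_{l-1,n-1}+\lambda_a^-\lambda_c^-I_{ln}\right)\\&+\cos\vartheta_{ac}\left(t_-\lambda_a^+\lambda_c^-I_{l-1,n}+t_+\lambda_a^-\lambda_c^+I_{l,n-1}\right).\end{aligned}\tag{6}$$

Here $\vartheta_{ac}=(\vartheta_a+\vartheta_c)/2$ and $p_a=p_c+k_z$.

The two orderings of the guiding-center factors equal $e^{i(\mathbf k_1+\mathbf k_2)\cdot\mathbf R}e^{\pm i\Lambda}$, with $\Lambda=\sqrt{q_1q_2}\sin\phi$. The common unitary operator drops out of the rate. The amplitude from a negative-energy state $i$ on level $l^+$ to an electron state $f$ on level $l^-$ is

$$\mathcal M=\sum_c\left[\frac{e^{i\Lambda-i(l^--l_c)\phi}\,Y^{(1)}_{fc}Y^{(2)}_{ci}}{\varepsilon_i+\omega_2-\varepsilon_c}+\frac{e^{-i\Lambda-i(l_c-l^+)\phi}\,Y^{(2)}_{fc}Y^{(1)}_{ci}}{\varepsilon_i+\omega_1-\varepsilon_c}\right].\tag{7}$$

The sum covers levels, spins and both signs of energy.

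Each vertex carries a factor $e\sqrt{2\pi n_\gamma/\omega}$, where $n_\gamma$ is the photon density. There are $b\,dp/4\pi^2$ states per unit volume. The golden rule then gives

$$\sigma_F=\frac{C|\mathcal M|^2}{|w_F|},\qquad C=\frac{2\pi\alpha^2b}{\omega_1\omega_2(1-\cos\chi)}.\tag{8}$$

The final state $F$ is specified by the levels, the spins, and one of the two roots of $E^-+E^+=\omega_1+\omega_2$ with $p^-+p^+=k_{1z}$. For any pair state, $w=p^-/E^--p^+/E^+$ denotes the relative velocity along the field.

## III. Conditions for resonance and interference

If the hard photon alone creates an electron on level $l$ and a positron on level $l'$, the electron has energy $E_{ll'}$ and momentum $\pm p_{ll'}$, where

$$E_{ll'}=\frac{\omega_2}{2}+\frac{b(l-l')}{\omega_2},\qquad p_{ll'}^2=E_{ll'}^2-\tilde m_l^2.\tag{9}$$

By (1), a denominator in (7) can vanish in only two ways. The hard photon may create the pair $A=(n,l^+)$, whose electron absorbs the soft photon. Or it may create $B=(l^-,n')$, whose positron absorbs it. With $E_n(p)=\sqrt{\tilde m_n^2+p^2}$, the detunings are

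$$\Delta_A=\omega_2-E_n(p^--k_{1z})-E^+,\qquad \Delta_B=\omega_2-E^--E_{n'}(p^+-k_{1z}).\tag{10}$$

Put $N=l^--n$ and $N'=l^+-n'$. At $\Delta_A=0$ the intermediate electron has momentum $p_A=\pm p_{nl^+}$. The mass-shell condition for the final electron is

$$\omega_1^2s^2+2\omega_1(E_{nl^+}-p_Au)=2bN.\tag{11}$$

Suppose now that both diagrams are resonant. The electron in $B$ is the final electron, with momentum $p_B=\pm p_{l^-n'}$. Its energy and momentum exceed those of the electron in $A$ by $\omega_1$ and $k_{1z}$. Equation (9) gives

$$\omega_1\omega_2=b(N+N'),\qquad \omega_1u=p_B-p_A.\tag{12}$$

Conversely, (12) implies that the positrons in $A$ and $B$ also differ by $(\omega_1,k_{1z})$. Thus (12) is necessary and sufficient for a double resonance, at any $h$.

The regime of [1] is $h\ll1$ and $\delta\omega\sim mh$, where $\delta\omega=\omega_1+\omega_2-\tilde m_{l^-}-\tilde m_{l^+}$. There (12) requires $N=N'$, as found in [1]. It also fixes the direction of the soft photon, $u\simeq\pm\frac h2(l^--l^+)\sqrt{m/\delta\omega}$.

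The pole part of (7) is $\sum_r a_r/\Delta_r$. The index $r$ runs over at most four intermediate pair states, two spin states each for $A$ and $B$, and

$$a_A=e^{i\Lambda-iN\phi}\,Y^{(1)}_{fc}Y^{(2)}_{ci},\qquad a_B=-e^{-i\Lambda+iN'\phi}\,Y^{(2)}_{fc}Y^{(1)}_{ci}.\tag{13}$$

By (12), $2\sqrt{q_1q_2}=(N+N')s$. At fixed $e_\parallel,e_\perp$, the whole azimuthal dependence of $a_Aa_B^*$ at a double resonance is therefore $e^{-i\Psi}$, with

$$\Psi=(N+N')(\phi-s\sin\phi).\tag{14}$$

The azimuthal average of $e^{-i\Psi}$ is the Bessel function $J_{N+N'}\big((N+N')s\big)$. The interference thus survives in an axially symmetric radiation field.

## IV. Resonant cross section

In this section we use the Weisskopf–Wigner approximation [17]. The widths must be small compared with the level spacings and with the distances to thresholds. The states (3) decay independently [18], so the width of a pair state is the sum of the two synchrotron decay rates. Radiative level shifts can be included in $\Delta_r$.

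The final pair is more highly excited than the intermediate one, so its width $\Gamma_F$ must also be kept. We count the events in which $F$ is reached before any spontaneous emission.

Let $D$ be the absorbed energy minus the complex energy of a pair state. The stationary amplitude of $F$ is proportional to $D_F^{-1}\sum_ra_r/D_r$. The event rate is $\Gamma_F$ times the population of $F$, so

$$\sigma_{\rm res}=C\int dp\,\frac{\Gamma_F}{2\pi|D_F|^2}\Big|\sum_r\frac{a_r}{D_r}\Big|^2.\tag{15}$$

Measure $p$ from the root used in (8) and linearize:

$$D_F=-w_Fp+\tfrac i2\Gamma_F,\qquad D_r=d_r-w_rp,\qquad d_r=\Delta_r+\tfrac i2\Gamma_r.\tag{16}$$

The weight in (15) is a Lorentzian of area $1/|w_F|$. By residues, the average of $1/D_r$ over it is $1/\tilde d_r$, where

$$\tilde d_r=\Delta_r+\tfrac i2\tilde\Gamma_r,\qquad \tilde\Gamma_r=\Gamma_r+|w_r/w_F|\,\Gamma_F.$$

The combination $w_{r'}D_r-w_rD_{r'}^*$ does not depend on $p$. Splitting $1/(D_rD_{r'}^*)$ into partial fractions therefore gives

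$$\boxed{\;\sigma_{\rm res}=\frac{C}{|w_F|}\sum_{r,r'}a_ra_{r'}^*K_{rr'},\qquad K_{rr'}=\frac{1}{\tilde d_r\tilde d_{r'}^*}\,\frac{w_{r'}\tilde d_r-w_r\tilde d_{r'}^*}{w_{r'}d_r-w_rd_{r'}^*}\;}\tag{17}$$

Equations (6), (13) and (17) contain no infinite sums and no expansion in $h$. For $\Gamma_F\to0$ they reduce to the Breit–Wigner rule. A single line has the shape

$$K_{rr}=\frac{\tilde\Gamma_r/\Gamma_r}{\Delta_r^2+\tilde\Gamma_r^2/4}.\tag{18}$$

The interference can have full contrast. Take $l^-=l^+$, $\mu_f=\mu_i$, $\theta_1=\pi/2$ and $\omega_1=2bN/\omega_2$. These values satisfy (12) with $N'=N$ and $p_A=p_B$.

For both photons we now have $t_+=-t_-$. By (4), interchanging the transverse states in (6) multiplies it by $(-1)^N$. Reversing the sign of an energy adds $\pi$ to $\vartheta$. Hence the hard vertex in $a_B$ is $(-1)^N$ times that in $a_A$, and the soft vertex is $-(-1)^N$ times that in $a_A$.

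It follows that $a_B=e^{i\Psi}a_A$ for each intermediate spin. The widths and velocities of $A$ and $B$ are equal, so

$$\sigma_{\rm res}=4\sigma_A\cos^2[N(\phi-\sin\phi)],\tag{19}$$

where $\sigma_A$ is the contribution of one diagram. This holds for all photon polarizations and for any field compatible with (1).

For comparison with [1], let $h\ll1$ and $\delta\omega\sim mh$, and take all states with $\mu=-1$. Then $\lambda^+\simeq-\sqrt{lh/2}$ and $\lambda^-\simeq1$. The angle $\vartheta$ is close to $\pi$ for positive energy and to $0$ for negative energy. Labelling states by their levels, we find for $j=l-n\ge1$

$$\begin{gathered}Y^{(1)}_{ln}\simeq\pm t_-G,\qquad Y^{(1)}_{nl}\simeq\pm(-1)^{j-1}t_+G,\qquad G=\sqrt{\frac{h\,l!}{2\,n!}}\,\frac{q_1^{(j-1)/2}}{(j-1)!},\\ Y^{(2)}_{ll'}\simeq e_{2z}(-1)^{l'}\frac{e^{-q_2/2}q_2^{(l+l')/2}}{\sqrt{l!\,l'!}}.\end{gathered}\tag{20}$$

The sign $\pm$ is that of the energy, and $Y^{(2)}$ is the pair-creating vertex. From here on, $t_\pm$, $e_\parallel$ and $e_\perp$ refer to the soft photon.

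Put $C_\mp=\binom{l^\mp}{N}$ and use $q_1\simeq hN^2s^2/2$. For electron spin down and positron spin up, each root contributes

$$\begin{aligned}\sigma_{-+}={}&\frac{\pi\alpha^2|e_{2z}|^2}{2N(1-\cos\chi)}\sqrt{\frac m{\delta\omega}}\;\frac{e^{-q_2}q_1^Nq_2^{\,l^-+l^+-N}}{s^2\,l^-!\,l^+!}\\&\times\Big[C_-^2|t_-|^2K_{AA}+C_+^2|t_+|^2K_{BB}-2C_-C_+\,\mathrm{Re}\big(t_-t_+^*e^{-i\Psi}K_{AB}\big)\Big].\end{aligned}\tag{21}$$

In terms of the Stokes parameters $\Xi$ of the hard photon and $\xi$ of the soft one,

$$\begin{gathered}2|e_{2z}|^2=1+\Xi_3,\qquad 2|t_\mp|^2=1+u^2\pm2u\xi_2-s^2\xi_3,\\ 2t_-t_+^*=(1+u^2)\xi_3-s^2-2iu\xi_1.\end{gathered}\tag{22}$$

For $N>l^+$ we have $C_+=0$. Setting $K_{AA}=4/\Gamma^2$ and adding the two roots then reproduces the cross section $\sigma_{-+}$ of [1], including its prefactor. According to (18), the quantity that plays the role of $\Gamma^2$ is $\Gamma_A(\Gamma_A+\Gamma_F)$.

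This quantity vanishes for $n=l^+=0$. The intermediate pair is then stable and can wait indefinitely for a soft photon. That pair, however, is already counted in the one-photon rate. We next determine how many pairs the soft photons actually add.

## V. Net cross section

Let $W_1$ be the pair-creation rate of a hard photon in the absence of soft photons. Define the net cross section by expanding the number of pairs created per unit time and volume:

$$\mathcal R=n_{\gamma2}W_1+n_{\gamma1}n_{\gamma2}(1-\cos\chi)\,\sigma_{\rm net}+\dots\tag{23}$$

We calculate $\sigma_{\rm net}$ at order $\alpha^2$, exactly in $h$ and without widths. Thresholds are excluded: for all $l,l'$ and $\kappa=0,\pm1$, we assume

$$(\omega_2+\kappa\omega_1)^2-(\kappa k_{1z})^2\ne(\tilde m_l+\tilde m_{l'})^2.$$

By the optical theorem, to first order in $n_{\gamma2}$ the rate $\mathcal R$ is $-2$ times the imaginary part of the energy shift per unit volume. The term proportional to $n_{\gamma1}n_{\gamma2}$ is the electron loop in which each photon is absorbed once and emitted once. Its vertices have six cyclic orderings.

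Expand the four lines of the loop in the states (3). Line $j$ has the propagator $1/(z-x_j)$. Here $z$ is the loop energy, and $x_j$ is $\varepsilon_j$ minus the energy supplied by the vertices between a reference line and line $j$. Integration over $z$ picks out the negative-energy poles:

$$\sigma_{\rm net}=-\frac C\pi\,\mathrm{Im}\!\int dp\,\mathcal F(p),\qquad \mathcal F=\sum_{\rm orderings}\ \sum_{\rm states}Z\,\Phi,\qquad \Phi=\sum_{j:\,\varepsilon_j<0}\ \prod_{k\ne j}\frac1{x_j-x_k}.\tag{24}$$

The numerator $Z$ is the product of the four vertices (6) and their phases, with emission given by the Hermitian conjugate of absorption. The guiding-center operators multiply to $1$ or $e^{\pm2i\Lambda}$. Reversing a loop conjugates $Z$ and preserves $\Phi$. We may therefore replace $Z$ by its real part, which continues analytically near the real $p$ axis.

For a negative-energy line $j$ and a positive-energy line $k$, put $D_{jk}=x_j-x_k$. If all four energies have the same sign, $\Phi=0$. Otherwise number the negative-energy lines first. For one, three and two such lines, respectively,

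$$\Phi=\frac1{D_{12}D_{13}D_{14}},\qquad \Phi=\frac1{D_{14}D_{24}D_{34}},\qquad \Phi=-\frac{D_{13}+D_{24}}{D_{13}D_{14}D_{23}D_{24}}.\tag{25}$$

In the last case $D_{13}+D_{24}=D_{14}+D_{23}$. These forms remain valid when two lines with the same sign of energy have equal $x_j$. The Feynman prescription is $D\to D+i0$ in every factor.

Each $D$ equals $Q_0-E^--E^+$, where $Q$ is the energy and longitudinal momentum supplied between the two lines. By (1), it can vanish only if $Q=k_2+\kappa k_1$ with $\kappa=0,\pm1$. Also $dD/dp=-w$, which is nonzero at a zero of $D$ because thresholds are excluded. The pole therefore lies above the real axis for $w>0$ and below it for $w<0$. Hence

$$\boxed{\;\sigma_{\rm net}=-C\sum_{\text{real poles}}\operatorname{sgn}(w)\operatorname{Res}\mathcal F\;}\tag{26}$$

Only finitely many pairs of levels give real poles. In a contributing loop, two lines thus have bounded level numbers, and each remaining line is joined by a vertex to one of them. The first two bounds in (5) show that the remaining level sums converge absolutely and locally uniformly.

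The poles are of three kinds.

- **$\kappa=1$.** At $x_i=x_f$, the two other denominators in (24) are those of (7). Four orderings combine into $|\mathcal M|^2$, and (26) gives the usual cross section $\sum_F\sigma_F$.
- **$\kappa=-1$.** The same expression appears with $k_1\to-k_1$ and $\mathbf e_1\to\mathbf e_1^*$ in $\mathcal M$. It describes pair creation with stimulated emission of a soft photon.
- **$\kappa=0$.** These simple and double poles give the change of the one-photon rate caused by forward scattering of soft photons. This contribution can be negative.

We now prove the following statement.

*Suppose that, for given photon momenta, no real absorption or emission of photon 1 changes the sign of $w$ for a pair created by photon 2. Then $\sigma_{\rm net}$ is finite and analytic in the photon frequencies and angles near that point. This includes resonances through the ground level and double resonances.*

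Consider one term of (24), and a real $p$ at which several of its denominators vanish. Two vanishing denominators with a common line describe two real pairs with a common particle. The energies and momenta of the other two particles differ by $0$ or by $\pm k_1$.

If the difference is zero, the two pairs have the same $w$. Otherwise one pair has $\kappa=0$, and the other is obtained from it by real absorption or emission. Their values of $w$ then have the same sign by hypothesis.

In the first two forms in (25), all denominators have a common line. In the third form, any three or four vanishing denominators are linked through common lines. There remains the case in which exactly two vanish and share no line, say $D_{13}$ and $D_{24}$. Then

$$\Phi=-\frac1{D_{14}D_{23}}\left(\frac1{D_{13}}+\frac1{D_{24}}\right),$$

and the two poles belong to separate terms.

Thus all poles that merge within one term enter (26) with the same sign. The sum of their residues is an integral around a small fixed circle in the $p$ plane. No denominator vanishes on that circle, so the integral is analytic in the photon parameters. The bounds (5) make the level sums converge uniformly on the circles. This proves the statement.

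The same argument determines what happens when $w$ does change sign. Near a resonance $A\to F$ that is not a double resonance, the merging poles enter (26) as

$$\operatorname{sgn}w_F\operatorname{Res}_F+\operatorname{sgn}w_A\operatorname{Res}_A=\operatorname{sgn}w_A\,(\operatorname{Res}_F+\operatorname{Res}_A)+(\operatorname{sgn}w_F-\operatorname{sgn}w_A)\operatorname{Res}_F.$$

The first term on the right is again a contour integral. The second is proportional to (8). Therefore

$$\boxed{\;\sigma_{\rm net}=\sum_{\text{resonant }F}\big[1-\operatorname{sgn}(w_Aw_F)\big]\,\sigma_F+\text{analytic terms}\;}\tag{27}$$

Positron resonances and stimulated-emission resonances enter in the same way. The coefficient in (27) is $0$ or $2$, so the entire singular part is either cancelled or doubled.

This has a simple interpretation. If the particles keep moving apart, absorption only transfers an existing pair from $A$ to $F$. If the recoil brings them together again, they can annihilate back into the hard photon, and the yield changes.

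Reversal is possible only close to a one-photon threshold. Let one particle pass from level $n$ to level $l$ while its partner stays on level $l'$. The initial relative rapidity $\eta_2$ and the rapidity change $\eta_1$ obey

$$k_{2\perp}^2=\tilde m_n^2+\tilde m_{l'}^2+2\tilde m_n\tilde m_{l'}\cosh\eta_2,\qquad k_{1\perp}^2=\tilde m_l^2+\tilde m_n^2-2\tilde m_l\tilde m_n\cosh\eta_1.$$

The sign of $w$ changes exactly when the recoil opposes the relative motion and $|\eta_1|>|\eta_2|$. The latter condition reads

$$0<k_{2\perp}^2-(\tilde m_n+\tilde m_{l'})^2<\frac{\tilde m_{l'}}{\tilde m_l}\Big[(\tilde m_l-\tilde m_n)^2-k_{1\perp}^2\Big].\tag{28}$$

For $h\ll1$ this becomes $\delta\omega<mh^2N^2u^2/4$. All resonances in the regime $\delta\omega\sim mh$ of [1] therefore cancel.

A reversing resonance can be resolved in the approximation of Sec. IV. The most singular term of $\mathcal F$ is $\sum a_ra_{r'}^*/(D_rD_{r'}D_F)$. We insert (16) and close the contour in the half-plane that contains only the zero of $D_F$. This gives

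$$\sigma_{\rm net}\simeq\sum_F\frac{2C}{|w_F|}\,\mathrm{Re}\sum_{r,r'}\frac{a_ra_{r'}^*}{\tilde d_r\,\tilde d_{r'}}.\tag{29}$$

It agrees with (27) in the wings of the line. Since $\Gamma_F>0$, it is finite even when the intermediate pair is stable.

## VI. Net cross section for low Landau levels

Let $h\to0$ at fixed $\nu=\omega_1/mh\ge1$ and $\zeta=(\omega_2-2m)/mh>0$. Assume that none of $\zeta$ and $\zeta\pm\nu$ is an integer. Integer values of $\nu$, which are the resonances, are allowed. Put $L=\lfloor\zeta+\nu\rfloor$ and $\delta\omega=mh(\zeta+\nu-L)$.

With $p=m\sqrt h\,y$, the denominators that can vanish become

$$D=mh\big[\zeta+\kappa\nu-l-l'-y^2+O(\sqrt h)\big].\tag{30}$$

Their limiting zeros have $y\ne0$, and $\operatorname{sgn}w=\operatorname{sgn}y$. We can therefore evaluate (26) on fixed small circles in the $y$ plane, on which every $|D|$ is at least of order $mh$.

On these circles one of $\lambda^\pm$ is $O(\sqrt h)$. Between states with the same sign of energy, $\sin\vartheta_{ac}=O(\sqrt h)$ if $\mu$ is kept, and $\cos\vartheta_{ac}=O(h)$ if it is changed. For a vertex between levels $l$ and $n$, Eqs. (5) and (6) give the following estimates.

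(a) A hard vertex is $O(e^{-q_2/2}q_2^{(l+n)/2})$, with an extra factor $\sqrt h$ for each state with $\mu=+1$.

(b) A soft vertex that keeps the sign of the energy is $O(h^{|l-n|/2})$. There is an extra factor $\sqrt h$ if $l=n$ or if $\mu$ changes.

(c) A soft vertex that changes the sign of the energy is $O(h^{(|l-n|-1)/2})$. The denominator across it is close to $-2m$, and by (25) it can be taken out of $\Phi$ as an overall factor. Thus $\Phi$, which is otherwise $O((mh)^{-3})$, gains a factor $h$. This compensates for up to two such vertices.

The bounds (5), together with $(1+l)^n\le n!\,e^{1+l}$, give a summable majorant independent of $h$. The estimates may therefore be applied term by term.

A vanishing denominator with levels $(l,l')$ divides the loop into two arcs, each containing one hard vertex. Going along an arc towards that vertex, a soft jump by $j$ levels costs $h^{|j|/2}$ and multiplies the hard vertex by $q_2^{j/2}$. Since $q_2\simeq2/h$, an upward jump has no net cost, while a downward jump costs $h^{|j|}$. The contour integral is at most of order

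$$m\sqrt h\,(mh)^{-3}e^{-q_2}q_2^{\,l+l'}.$$

For $\kappa=0$ or $-1$ we have $l+l'\le L-1$, because $\nu\ge1$. The leading terms therefore have $\kappa=1$ and $l^-+l^+=L$.

In these terms the soft vertices lie on different arcs. Each vertex of type (c) then brings its own large denominator and costs $\sqrt h$. By (a) and (b), only states with $\mu=-1$ and upward jumps $j\ge1$ survive. These terms are nonresonant, so they can be read from (7).

The denominators in the two diagrams are $\mp mh(\nu+j)$. By (20), the numerators are

$$Y^{(2)}_{fi}\,t_\pm\,e^{\pm i(\Lambda+j\phi)}\frac{(-\nu s)^{j-1}}{(j-1)!},\qquad \Lambda\simeq\nu s\sin\phi.$$

Summing over $j$ with $1/(\nu+j)=\int_0^1z^{\nu+j-1}dz$ gives

$$\mathcal M\simeq\frac{Y^{(2)}_{fi}}{mh}\,(t_-g^*-t_+g),\qquad g=e^{i(\phi+\nu s\sin\phi)}\int_0^1z^\nu\exp(-\nu s\,z\,e^{i\phi})\,dz.\tag{31}$$

We add the two roots and use $\sum_{l^-+l^+=L}1/(l^-!\,l^+!)=2^L/L!$. The result is

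$$\boxed{\;\sigma_{\rm net}=\frac{4\pi\alpha^2}{\nu m^2h^2(1-\cos\chi)}\sqrt{\frac m{\delta\omega}}\;\frac{e^{-q_2}(2q_2)^L}{L!}\Big\{|e_{2z}|^2\,\big|ue_\parallel\,\mathrm{Im}\,g+e_\perp\,\mathrm{Re}\,g\big|^2+O(\sqrt h)\Big\}\;}\tag{32}$$

Here $q_2=\omega_2^2/2b$ is kept exact in the exponent. Equation (32) contains no width and is smooth at integer $\nu$.

For low levels the widths are of order $\alpha mh^2$ [18]. At $\nu=N$ and $l^-+l^+=L$, the peak value of (21) is then of order $h^{2N-2}/\alpha^2$ times (32). At the cyclotron frequency, the resonant cross section thus overstates the number of additional pairs by a factor of order $\alpha^{-2}$. For harmonics with $h^{N-1}\lesssim\alpha$, the pole terms do not dominate even the two-photon amplitude.

As an example, take the case considered in [8], with $\nu=1$ and $0<\zeta<1$. The one-photon rate is $W_1=\frac12\alpha mh|e_{2z}|^2e^{-q_2}\sqrt{m/\delta\omega}$. For unpolarized soft photons moving along the field, $|g|=1/2$, and (32) gives

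$$\frac{n_{\gamma1}\sigma_{\rm net}}{W_1}\simeq\frac{4\pi\alpha\,n_{\gamma1}}{m^3h^4}.\tag{33}$$

In [8] the two-photon channel was estimated to overtake the one-photon channel at $n_{\gamma1}=2\alpha h^4m^3/9\pi$. At that density, (33) gives a relative increase of the yield of only $8\alpha^2/9\approx5\times10^{-5}$.

The two cross sections have different uses. Equation (17) gives the rate at which soft photons populate excited pair states, while Eq. (26) gives the change in the number of pairs and in the opacity for hard photons. Adding the tree-level two-photon rate to the one-photon rate counts the resonant pairs twice. Our results do not cover the immediate vicinity of thresholds, the case $k_{1\perp}\ge2m$, or higher-order effects such as the Coulomb interaction within the pair.
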